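\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\leqT}{\leq_{\mathrm T}}
\newcommand{\geqT}{\geq_{\mathrm T}}
\newcommand{\equivT}{\equiv_{\mathrm T}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\ATR}{\mathrm{ATR}_0}
\newcommand{\MPT}{\mathrm{MPT}}
\newcommand{\FMPT}{\mathrm{MPT}_\infty}
\newcommand{\RT}{\mathrm{RT}^2_2}
\newcommand{\PG}{\Pi^0_1\mathrm{G}}
\newcommand{\PR}{\mathrm{PR}}
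\newcommand{\DNR}{\mathrm{DNR}_2}

\begin{document}

\title[Pointed trees without arithmetical comprehension]{Martin's Pointed Tree Theorem without Arithmetical Comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"olzl, Stephan and Yu proved that Martin's pointed tree theorem ($\MPT$) is equivalent to $\ATR$ over $\ACA$, and asked whether it implies $\ACA$ over $\WKL$. We show that it does not. In fact, $\WKL$ together with the pointed tree theorem for \emph{all} formulas of second order arithmetic is $\Pi^1_1$-conservative over $\RCA$ and has an $\omega$-model of hyperimmune-free sets. We also prove the equivalence of $\MPT$ and $\ATR$ over a base theory strictly weaker than $\ACA$.
\end{abstract}

\maketitle

\section{Introduction}

Call a class of reals \emph{cofinal} if each real is computed by one of its members. A perfect tree is \emph{pointed} if each of its paths computes it, and \emph{uniformly pointed} if a single Turing functional does this for all paths. The following consequence of determinacy goes back to 1968.

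\begin{theorem}[Martin \cite{Martin}]
Under the axiom of determinacy, every cofinal set of reals contains all paths of some pointed tree.
\end{theorem}

H\"olzl, Stephan and Yu \cite{HSY} studied the case of closed sets in reverse mathematics.

\begin{definition}
$\MPT$ is the statement that every tree $T\subseteq\N^{<\N}$ with $[T]$ cofinal has a pointed subtree.
\end{definition}

Their main theorem is that $\MPT$ and $\ATR$ are equivalent over $\ACA$. They also showed that $\MPT$ does not imply $\WKL$ over $\RCA$. They left open whether the equivalence holds over $\WKL$, that is, whether $\WKL+\MPT$ proves $\ACA$ \cite[Question 4.3]{HSY}. For the variant that asks only for a perfect subtree, they showed that the answer is negative.

We answer their question negatively, and we do so for Martin's theorem with no restriction on the complexity of the class.

\begin{definition}
$\FMPT$ is the following scheme, where $\varphi(X)$ ranges over all formulas of second order arithmetic, with number and set parameters allowed. If $\{X\mid\varphi(X)\}$ is cofinal, then there is a uniformly pointed tree $S\subseteq 2^{<\N}$ such that $\varphi(X)$ holds for all $X\in[S]$.
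\end{definition}

This is a version for second order arithmetic of the axiom called strong Turing determinacy in \cite{PWY}. It implies $\MPT$ and Turing determinacy for all formulas. Some of its instances are therefore very strong: Montalb\'an and Shore \cite{MS} showed that Turing determinacy for $\Sigma^0_5$ classes is unprovable in full second order arithmetic.

Our main result, Theorem \ref{thm:main} with its corollaries, is that none of this strength appears over $\WKL$. \emph{The theory $\WKL+\FMPT$ has an $\omega$-model consisting of hyperimmune-free sets, and it is $\Pi^1_1$-conservative over $\RCA$.} It is also conservative for sentences $\forall X\,\exists!Y\,\theta$ with $\theta$ arithmetical. For $\WKL$ alone, these conservation results are due to Harrington (see \cite[Section IX.2]{Simpson}) and to Simpson, Tanaka and Yamazaki \cite{STY}, respectively.

Although $\WKL$ cannot replace $\ACA$ in the theorem of H\"olzl, Stephan and Yu, another weak theory can. Let $\PG$ be the genericity principle of Hirschfeldt, Shore and Slaman \cite{HSS}, and let $\PR$ be the form of the Posner--Robinson theorem given in Definition \ref{def:PR}. We prove in Theorem \ref{thm:base} that \emph{$\MPT$ is equivalent to $\ATR$ over $\RCA+\PG+\PR$}. This base theory is strictly weaker than $\ACA$, and it remains so when $\WKL$ and Ramsey's theorem for pairs are added.

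The proofs draw on several earlier ideas. Our model is obtained by the forcing of Jockusch and Soare \cite{JS} and Harrington. It is essentially the kind of model in which Simpson \cite{SimpsonPi} showed that relative definability implies Turing reducibility; see also \cite{STY}. Lemmas \ref{lem:model} and \ref{lem:local} give the version of that construction which we need. Related forcing is used in \cite{FKWY} to study the collapse of the analytic hierarchy, and Pakhomov \cite{Pakhomov} recently proved conservativity over $\RCA$ for another scheme ranging over all formulas, L\'evy--Montague reflection. The coding in Lemma \ref{lem:coding} descends from Mostowski's independent formulas \cite{Mostowski}, Solovay's proof that the PA degrees are closed upwards, and Ku\v cera's coding by diagonally nonrecursive functions \cite{Kucera}. The construction in Lemma \ref{lem:PR} is the Jockusch--Shore proof \cite{JShore} of the Posner--Robinson theorem \cite{PosRob}. Our contribution is to show that generic models of $\WKL$ satisfy the full pointed tree scheme, and that the Posner--Robinson construction supplies a closed counterexample to $\MPT$ when a jump is missing.

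Section 2 collects the background. Section 3 treats $\MPT$ and $\FMPT$ over $\WKL$, and Section 4 treats $\MPT$ over the new base theory.

\section{Preliminaries}

\subsection{General notations}
We write $\N$ for the numbers of the model or theory under discussion and $\omega$ for the standard numbers. Sets are identified with their characteristic functions. For a string $\sigma$, the computation $\Phi^\sigma$ is run for $|\sigma|$ steps, on arguments below $|\sigma|$. A nonempty tree is \emph{perfect} if every node has two incompatible extensions in it. In $\RCA$, every node of a perfect tree lies on a path.

Let $\DNR(B)$ be the class of all $f\in2^\N$ such that $f(e)\neq\Phi_e^B(e)$ whenever the right side converges. $\WKL$ proves that this class is nonempty for every $B$. For $x\in\N^\N$, the \emph{code} of $x$ is
\[\widehat x=0^{x(0)}1\,0^{x(1)}1\cdots,\]
and codes of finite strings are defined in the same way.

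\subsection{Reverse mathematics}
Our reference is Simpson \cite{Simpson}. An \emph{$\omega$-extension} of a model has the same numbers and possibly more sets. A model of $\RCA$ is \emph{topped by $A$} if its sets are exactly those that are $\Delta^0_1$ in $A$. In $\RCA$ the jump $X'$ is a $\Sigma^0_1$ class, which need not be a set. Its initial segments exist by bounded $\Sigma^0_1$ comprehension. $\ACA$ is equivalent to the existence of $X'$ for every $X$.

\begin{theorem}[H\"olzl, Stephan and Yu {\cite[Section 5]{HSY}}]\label{thm:HSY}
$\ATR$ proves $\MPT$, and $\ACA+\MPT$ proves $\ATR$.
\end{theorem}

\emph{Turing determinacy} for a formula $\varphi$ says that if $\{X\mid\varphi(X)\}$ is closed under $\equivT$, then it or its complement contains a cone $\{X\mid X\geqT Z\}$.

\begin{lemma}\label{lem:basic}
Over $\RCA$, $\FMPT$ implies $\MPT$ and Turing determinacy for every formula.
\end{lemma}
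\begin{proof}
Suppose that $[T]$ is cofinal. Then so is $\{\widehat x\mid x\in[T]\}$. Let $S$ be a pointed tree whose paths all lie in this class, and put $S^-=\{\sigma\mid\widehat\sigma\in S\}$. Every node of $S$ lies on two distinct paths, and these are codes of paths of $T$. So $S^-$ is a perfect subtree of $T$. If $x\in[S^-]$, then $\widehat x\in[S]$, so $x\geqT S\geqT S^-$.

If a class is not cofinal, its complement contains a cone. If it is cofinal, it contains $[S]$ for a pointed $S$. For $X\geqT S$, the path of $S$ that follows the bits of $X$ at successive splittings has the same degree as $X$. So if the class is closed under $\equivT$, it contains the cone above $S$.
\end{proof}

\subsection{Forcing with trees}
For standard $k\geq1$, a \emph{$k$-tree} is a set of $k$-tuples of binary strings of equal length that is closed under initial segments. Its paths are $k$-tuples of sets. By the normal form theorem, each $\Pi^0_1$ formula in $k$ set variables defines the paths of a $k$-tree, provably in $\RCA$. This tree is uniformly recursive in the parameters of the formula.

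If $P$ is a $k$-tree and $\bar\imath=(i_1,\dots,i_m)$ is a list of coordinates, possibly with repetitions, let
\[\pi_{\bar\imath}P=\{(\sigma_{i_1},\dots,\sigma_{i_m})\mid\bar\sigma\in P\}.\]
We write $\pi P$ for the projection that drops the last coordinate. $\WKL$ proves
\begin{equation}\label{eq:proj}
\bar X\in[\pi P]\iff\exists Y\ (\bar X,Y)\in[P].
\end{equation}

Let $\M_0$ be a countable model of $\RCA$. A family $D$ of infinite $k$-trees of $\M_0$ is \emph{dense} if every infinite $k$-tree of $\M_0$ has a subtree in $D$. A $k$-tuple of subsets of $\N$ is \emph{generic} over $\M_0$ if it is a path through some member of each dense family that is definable in $\M_0$ with parameters. Let $\M_0[G]$ be the $\omega$-extension consisting of the sets that are $\Delta^0_1$ in $G$ and parameters from $\M_0$.

\begin{theorem}[Harrington; see {\cite[Lemmas IX.2.4 and IX.1.8]{Simpson}}]\label{thm:Harrington}
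If $G$ is generic over $\M_0$, then $\M_0[G]\models\RCA$.
\end{theorem}

\section{Over $\WKL$}

We first find pointed trees inside suitable $\Pi^0_1$ classes. Such a tree will be chosen with the help of an oracle $w$, which each path must then compute. We arrange this by coding $w$ at locations that a path can find without knowing $w$.

\begin{lemma}\label{lem:coding}
$\WKL$ proves the following. Let $U\leqT B$ be an infinite binary tree, and let $\Phi$ be a Turing functional with $\Phi^X\in\DNR(B)$ for all $X\in[U]$. Then $U$ has a uniformly pointed subtree.
\end{lemma}
\begin{proof}
For a binary string $\tau$ and a finite set $a\subseteq\N\times2$, let $U_{\tau,a}$ consist of the $\sigma\in U$ that are compatible with $\tau$ and for which no $(e,i)\in a$ satisfies $\Phi^\sigma(e){\downarrow}\neq i$. These trees are uniformly recursive in $B$. The paths of $U_{\tau,a}$ are the $X\in[U]$ that extend $\tau$ and have $\Phi^X(e)=i$ for all $(e,i)\in a$.

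By the recursion theorem with parameters, there is a recursive function $e(\tau,a)$ with the following property. For $e=e(\tau,a)$, the computation $\Phi_e^B(e)$ searches for an $i<2$ such that $U_{\tau,a\cup\{(e,i)\}}$ is finite, and outputs $1-i$ for the first $i$ it finds.

\smallskip
\noindent\emph{Claim.} If $U_{\tau,a}$ is infinite and $e=e(\tau,a)$, then $U_{\tau,a\cup\{(e,i)\}}$ is infinite for both $i<2$.

\smallskip
\noindent\emph{Subproof.} Otherwise the search finds some $i$. Take $X\in[U_{\tau,a}]$. Since $\Phi^X\in\DNR(B)$, we have $\Phi^X(e)\neq1-i$, so $\Phi^X(e)=i$. Then $X$ is a path through the finite tree $U_{\tau,a\cup\{(e,i)\}}$, which is impossible. \hfill$\Diamond$

\smallskip
We have $U_{\tau,a}=U_{\tau0,a}\cup U_{\tau1,a}$. Apply $\Sigma^0_1$ separation to the question of which of these two trees is first seen to be finite. This gives a $\{0,1\}$-valued function $w$ such that $U_{\tau^\frown w(\tau,a),a}$ is infinite whenever $U_{\tau,a}$ is. We regard $w$ as an element of $2^\N$.

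For $\rho\in2^{<\N}$, define $\tau_\rho$ and $a_\rho$ by recursion. Both are empty for $\rho=\emptyset$, and
\[
a_{\rho i}=a_\rho\cup\{(e(\tau_\rho,a_\rho),i)\},\qquad
\tau_{\rho i}=\tau_\rho{}^\frown w(\tau_\rho,a_{\rho i}).
\]
Then $|\tau_\rho|=|\rho|$. By the Claim and $\Pi^0_1$ induction, every $U_{\tau_\rho,a_\rho}$ is infinite, and so contains $\tau_\rho$. These trees decrease as $\rho$ is extended. Hence, for each $Z\in2^\N$, the set $X_Z=\bigcup_n\tau_{Z\uh n}$ is a path through $U_{\tau_\rho,a_\rho}$ for all $\rho\prec Z$. In particular,
\[Z(n)=\Phi^{X_Z}\bigl(e(X_Z\uh n,\,a_{Z\uh n})\bigr).\]
The set $a_{Z\uh(n+1)}$ is obtained recursively from $a_{Z\uh n}$, $X_Z\uh n$ and $Z(n)$. So there is a single functional $\Delta$, with no further oracle, such that $\Delta^{X_Z}=Z$ for all $Z$.

Call $\rho$ \emph{good} if $\rho(2k)=w(k)$ whenever $2k<|\rho|$, and let
\[S=\{\tau_\rho\mid\rho\text{ is good}\}.\]
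This is a subtree of $U$, and $S\leqT w$ because $|\tau_\rho|=|\rho|$. Each good $\rho$ extends to two distinct sets of the form $w\oplus V$. As $Z\mapsto X_Z$ is injective, $S$ is perfect.

Finally, let $X\in[S]$. The good $\rho$ with $\tau_\rho\prec X$ form an infinite binary tree. A path through this tree has the form $w\oplus V$ and satisfies $X=X_{w\oplus V}$. So $\Delta^X=w\oplus V$. Thus $X$ computes $w$, and hence $S$, by a functional that does not depend on $X$.
\end{proof}

\begin{remark}
This lemma already answers \cite[Question 4.3]{HSY}. Work in $\WKL$, and suppose that every function is majorized by an $A$-recursive one. Given $T$ with $[T]$ cofinal, put $B=A\oplus T$, and choose $x\in[T]$ and $\Phi$ with $\Phi^x\in\DNR(B)$. Let $h\leqT A$ majorize both $x$ and the running time of $\Phi^x$.

Consider the $y\in[T]$ with $y\leq h$ such that $\Phi^y$ runs in time $h$ and belongs to $\DNR(B)$. Their codes form a nonempty $\Pi^0_1(B)$ class. Lemma \ref{lem:coding} gives a pointed tree of such codes, and decoding as in Lemma \ref{lem:basic} gives a pointed subtree of $T$. So every $\omega$-model of $\WKL$ consisting of hyperimmune-free sets satisfies $\MPT$. This includes the model in \cite[Theorem 4.2]{HSY}.
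\end{remark}

For the full scheme, we need a model in which every definable class is a union of $\Pi^0_1$ classes.

\begin{lemma}\label{lem:model}
Every countable model $\M_0$ of $\RCA$ has a countable $\omega$-extension $\M\models\WKL$ in which every finite tuple of sets is generic over $\M_0$.
\end{lemma}
\begin{proof}
We build infinite trees $P_s\in\M_0$ for $s\in\omega$. Here $P_s$ is a $k_s$-tree, the standard numbers $k_s$ are nondecreasing and unbounded, and the projection of $P_{s+1}$ to its first $k_s$ coordinates is contained in $P_s$. Start with the full $1$-tree. There are countably many tasks of the following two kinds. Each is performed at some stage when the coordinates it mentions are available.

\begin{enumerate}
\item[(a)] Given a list $\bar\imath$ of $m$ coordinates and a definable dense family $D$ of $m$-trees, choose $Q\in D$ with $Q\subseteq\pi_{\bar\imath}P_s$. Put
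\[P_{s+1}=\{\bar\sigma\in P_s\mid(\sigma_{i_1},\dots,\sigma_{i_m})\in Q\}.\]
This tree is infinite, since each node of $Q$ lifts to a node of $P_s$ of the same length.
\item[(b)] Given a $(k+1)$-tree $R\in\M_0$, consider the $(k_s+1)$-tree
\[\{(\bar\sigma,\tau)\mid\bar\sigma\in P_s\ \wedge\ (\sigma_0,\dots,\sigma_{k-1},\tau)\in R\}.\]
If it is infinite, let it be $P_{s+1}$. Otherwise let $P_{s+1}=P_s$.
\end{enumerate}
Tasks (b) for the full trees $R$ make the $k_s$ unbounded.

For each $n\in\N$, the infinite $1$-trees with exactly one node of length $n$ form a definable family, which is dense by $\Sigma^0_1$ bounding. By (a), for each $i\in\omega$ and $n\in\N$, the tree $\pi_iP_s$ eventually has just one node of length $n$. These nodes cohere and determine a set $G_i\subseteq\N$.

The tuple $(G_0,\dots,G_{k_s-1})$ is a path through $P_s$. Indeed, its restriction to $n$ is the projection of any node of length $n$ in a sufficiently late $P_t$. By (a), every finite tuple of the $G_i$ is therefore generic. Moreover:
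\begin{enumerate}
\item[($*$)] If $R\in\M_0$ and $(G_0,\dots,G_{k-1})\in[\pi R]$, then $(G_0,\dots,G_{k-1},G_j)\in[R]$ for some $j$.
\end{enumerate}
To see this, note that the hypothesis makes the tree considered in task (b) for $R$ infinite. We can then take $j$ to be the coordinate added by that task.

Apply ($*$) to the tree saying that the last coordinate is the join of the others. It follows that the join of $G_0,\dots,G_{k-1}$ is some $G_j$. So the models $\M_0[G_j]$ form a directed family. By Theorem \ref{thm:Harrington}, their union $\M$ satisfies $\RCA$.

Every $Y\in\M$ is one of the $G_j$. Indeed, $Y$ and its complement are defined by $\Sigma^0_1$ formulas $\theta_1$ and $\theta_0$ with parameters from $\M_0$ and some $G_i$. So $Y$ is the unique solution of the $\Pi^0_1$ condition
\[\forall n\,\bigl((\theta_1(n)\to n\in Y)\wedge(\theta_0(n)\to n\notin Y)\bigr).\]
Applying ($*$) to the tree of this condition gives $Y=G_j$ for some $j$. Thus all finite tuples from $\M$ are generic.

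Finally, suppose that $G_i$ is an infinite binary tree. Let $R$ consist of the tuples $(\sigma_0,\dots,\sigma_i,\tau)$ such that no initial segment of $\tau$ has a G\"odel number $c<|\tau|$ with $\sigma_i(c)=0$. The nodes of $G_i$ witness that $(G_0,\dots,G_i)\in[\pi R]$. So ($*$) gives a path $G_j$ through $G_i$, and $\M\models\WKL$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\M_0$ be topped by $A$, and let $\M$ be as in Lemma \ref{lem:model}. For every formula $\varphi(X,B)$ with number parameters, the following holds in $\M$. If $A\leqT B$ and $\varphi(X,B)$, then there is a binary tree $U\leqT B$ such that $X\in[U]$ and $\varphi(Y,B)$ holds for all $Y\in[U]$.
\end{lemma}
\begin{proof}
To each formula $\psi(X_1,\dots,X_k,\bar n)$ we assign families $\F_\psi(\bar n)$ of $k$-trees of $\M_0$. They will be definable in $\M_0$ uniformly in $\bar n$, and for all $\bar X$ and $\bar n$ in $\M$ they will satisfy
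\begin{equation}\label{eq:truth}
\M\models\psi(\bar X,\bar n)\iff\bar X\in[P]\text{ for some }P\in\F_\psi(\bar n).
\end{equation}
We proceed by induction on $\psi$, allowing dummy variables. An atomic formula is $\Pi^0_1$, so we take the single tree given by the normal form theorem. For disjunctions and existential number quantifiers, we take unions of families. For an existential set quantifier, put
\[\F_{\exists Y\psi}(\bar n)=\{\pi P\mid P\in\F_\psi(\bar n)\}.\]
Then \eqref{eq:truth} follows from \eqref{eq:proj}, since $\M\models\WKL$. For negation, put
\[\F_{\neg\psi}(\bar n)=\{P\mid P\cap Q\text{ is finite for every }Q\in\F_\psi(\bar n)\}.\]
A path through a member of this family lies on no member of $\F_\psi(\bar n)$, so it satisfies $\neg\psi$. For the converse, consider the infinite trees that either belong to $\F_{\neg\psi}(\bar n)$ or are contained in a member of $\F_\psi(\bar n)$. They form a definable dense family, so the generic tuple $\bar X$ lies on one of them. If $\neg\psi(\bar X,\bar n)$ holds, that tree must be of the first kind.

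Now suppose that $\varphi(X,B)$ holds. By \eqref{eq:truth}, $(X,B)$ lies on a tree $P\in\M_0$ all of whose paths in $\M$ satisfy $\varphi$. Since $P\leqT A\leqT B$, the tree $U=\{\sigma\mid(\sigma,B\uh|\sigma|)\in P\}$ is as required.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\M_0$ be a countable model of $\RCA$ topped by $A$. Then $\M_0$ has an $\omega$-extension $\M$ such that
\begin{enumerate}
\item $\M\models\WKL+\FMPT$;
\item every set definable in $\M$ from $A$ and number parameters, if it belongs to $\M$, is recursive in $A$; in particular, $\M\not\models\ACA$;
\item in $\M$, every function is majorized by an $A$-recursive function.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\M$ from Lemma \ref{lem:model}, and argue in $\M$.

(1) Suppose that $\varphi$ defines a cofinal class. Let $B$ be the join of $A$ and the set parameters of $\varphi$. By $\WKL$ and cofinality, there are $X$ and $\Phi$ such that
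\[\varphi(X)\ \wedge\ \Phi^X\in\DNR(B).\]
Apply Lemma \ref{lem:local} to this conjunction. We obtain an infinite tree $U\leqT B$ all of whose paths satisfy it. By Lemma \ref{lem:coding}, $U$ has a uniformly pointed subtree. All paths of this subtree satisfy $\varphi$.

(2) By Lemma \ref{lem:local}, such a set $Y$ is the only path of some tree $U\leqT A$. By $\WKL$, for each $n$ there is a level of $U$ above $n$ on which all nodes agree at $n$. Searching for such a level computes $Y(n)$ from $A$. Since $\RCA$ proves that $A'$ is not recursive in $A$, the jump $A'$ does not exist in $\M$.

(3) Given a function $f$, apply Lemma \ref{lem:local} to $\widehat f$ and the formula saying that $X$ is infinite. Then $\widehat f$ lies on a tree $U\leqT A$ whose paths are all infinite sets. By $\WKL$, for each $n$ there is a level $h(n)$ of $U$ on which every node has at least $n+1$ ones. The least such level is recursive in $A$, and $f(n)\leq h(n)$.
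\end{proof}

Taking $\M_0$ to be the $\omega$-model of recursive sets gives the following.

\begin{corollary}\label{cor:omega}
$\WKL+\FMPT$ has an $\omega$-model consisting of hyperimmune-free sets. In particular, $\ACA$ does not follow from $\WKL$ together with $\MPT$ and Turing determinacy for all formulas.
\end{corollary}

\begin{corollary}\label{cor:conservation}
$\WKL+\FMPT$ is conservative over $\RCA$ for $\Pi^1_1$ sentences, and for sentences $\forall X\,\exists!Y\,\theta(X,Y)$ with $\theta$ arithmetical.
\end{corollary}
\begin{proof}
Let $\mathcal N$ be any countable model of $\RCA$, and let $A$ be a set of $\mathcal N$. Let $\M_0\subseteq\mathcal N$ be the submodel topped by $A$, and extend it to $\M$ as in Theorem \ref{thm:main}. The three models agree on arithmetical formulas with parameters in $\M_0$.

If $\WKL+\FMPT$ proves $\forall X\,\theta(X)$ with $\theta$ arithmetical, then $\theta(A)$ holds in $\M$, and so in $\mathcal N$. By the completeness theorem, this proves $\Pi^1_1$-conservativity.

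Suppose it proves $\forall X\,\exists!Y\,\theta(X,Y)$. By Theorem \ref{thm:main}(2), the unique $Y\in\M$ with $\theta(A,Y)$ lies in $\M_0$, and hence in $\mathcal N$. So $\RCA$ proves existence. Uniqueness is a $\Pi^1_1$ statement, and is covered by the first part.
\end{proof}

\section{Over $\RCA+\PG+\PR$}

The principle $\PG$ of \cite{HSS} says that for every uniformly $\Pi^0_1$ sequence of dense classes $D_i\subseteq2^{<\N}$, with parameters allowed, some set has an initial segment in each $D_i$. It is provable in $\ACA$.

Our other principle is a Posner--Robinson theorem in which the jump is computed with one query per bit.

\begin{definition}\label{def:PR}
Let $L(c,X,Y)$ say that for every string $\rho\prec Y'$, the value $\Phi_c^Y(\rho)$ is defined and
\[|\rho|\in Y'\iff\Phi_c^Y(\rho)\in X'.\]
$\PR$ is the statement that whenever $X\leqT Z$ and $Z$ does not compute $X'$, there are $Y\geqT Z$ and $c$ with $L(c,X,Y)$.
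\end{definition}

The relation $L$ implies $Y'\leqT Y\oplus X'$. Its advantage over this inequality is that it is $\Pi^0_2$, provably in $\RCA$. Indeed, by $\Sigma^0_1$ bounding, $\rho\prec Y'$ is the conjunction of a $\Sigma^0_1$ formula and a $\Pi^0_1$ formula. So $L$ consists of a universal number quantifier followed by a Boolean combination of $\Sigma^0_1$ formulas.

\begin{lemma}\label{lem:PR}
$\ACA$ proves the following. If $K$ is r.e.\ in $Z$ but not recursive in $Z$, then there are $Y\geqT Z$ and a partial $Y$-recursive function $q$ such that, for all $\rho\prec Y'$, the value $q(\rho)$ is defined and
\[|\rho|\in Y'\iff q(\rho)\in K.\]
Moreover, $K\not\leqT Y$.
\end{lemma}
\begin{proof}
We construct binary strings $\sigma_e$ recursively in $Z'$, starting with $\sigma_0=\emptyset$. Given $\sigma_e$, let
\[W=\{n\mid\exists\tau\succeq\sigma_e0^n1\ \ \Phi_e^{(Z\uh|\tau|)\oplus\tau}(e){\downarrow}\}.\]
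This set is r.e.\ in $Z$, so it is not the complement of $K$. Let $n_e$ be least such that $n_e\in W\Leftrightarrow n_e\in K$. If $n_e\in W$, let $\sigma_{e+1}$ be the first witness $\tau$ found in a fixed $Z$-recursive search. Otherwise let $\sigma_{e+1}=\sigma_e0^{n_e}1$.

Put $G=\bigcup_e\sigma_e$ and $Y=Z\oplus G$. Then $e\in Y'$ if and only if $n_e\in K$. Given $\sigma_j$, we can read off $n_j$ from $G$. Given also $Y'(j)$, we can find $\sigma_{j+1}$ recursively in $Z$. So there is a partial $Y$-recursive $q$ with $q(Y'\uh e)=n_e$ for all $e$. If $K\leqT Y$ held, we would obtain $Y'\leqT Y$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:weak}
$\ACA$ proves $\PG+\PR$. On the other hand, $\WKL+\RT+\PG+\PR$ has an $\omega$-model that does not contain $\emptyset'$.
\end{proposition}
\begin{proof}
For $\PR$ in $\ACA$, apply Lemma \ref{lem:PR} with $K=X'$.

For the model, we build $\emptyset=Z_0\leqT Z_1\leqT\cdots$ with $\emptyset'\not\leqT Z_s$ for all $s$, and take the Turing ideal generated by this sequence. Every $Z_s$-recursive instance of weak K\"onig's lemma or of $\RT$ has a solution $H$ with $\emptyset'\not\leqT Z_s\oplus H$. These are the cone avoidance theorems of Jockusch and Soare \cite{JS} and of Seetapun \cite{SS}, respectively. The same is true of $\PG$, by taking $H$ sufficiently Cohen generic. We dovetail these steps so that all instances in the ideal are solved.

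At infinitely many other stages, we let $Z_{s+1}$ be the set $Y$ given by Lemma \ref{lem:PR} for $Z=Z_s$ and $K=\emptyset'$. Then $\emptyset'\not\leqT Y$. For every $X$, composing $q$ with a many-one reduction of $\emptyset'$ to $X'$ gives an index $c$ with $L(c,X,Y)$. These sets $Y$ are cofinal in the ideal, so it satisfies $\PR$.
\end{proof}

The next two lemmas will conflict with each other. The first says that the jump is continuous on each class defined by $L$. The second says that the paths of a pointed tree can uniformly decode arbitrary information.

\begin{lemma}\label{lem:continuous}
$\RCA$ proves the following. If $L(c,X,Y)$ holds, then for every $e$ there is a $u$ such that $Y_1'(e)=Y'(e)$ for all $Y_1$ with $L(c,X,Y_1)$ and $Y_1\uh u=Y\uh u$.
\end{lemma}
\begin{proof}
Let $\rho=Y'\uh(e+1)$. By $\Sigma^0_1$ bounding, some $u$ bounds the uses of the computations $\Phi_c^Y(\rho\uh j)$ for $j\leq e$. Take $Y_1$ as in the statement, and suppose that the finite strings $Y_1'\uh(e+1)$ and $\rho$ first differ at $j$. Then $\rho\uh j$ is an initial segment of both jumps, and $\Phi_c^{Y_1}(\rho\uh j)=\Phi_c^Y(\rho\uh j)$. The definition of $L$ gives $Y_1'(j)=Y'(j)$, a contradiction.
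\end{proof}

An \emph{embedding} into a tree $S$ is a map $E\colon2^{<\N}\to S$ such that $E(\emptyset)\neq\emptyset$ and, for every $\nu$, the strings $E(\nu0)$ and $E(\nu1)$ are incompatible extensions of $E(\nu)$. For $V\in2^\N$, we write $E(V)$ for the path $\bigcup_nE(V\uh n)$.

\begin{lemma}\label{lem:uniform}
$\RCA+\PG$ proves that for every pointed tree $S\subseteq\N^{<\N}$ there are an embedding $E$ into $S$ and a functional $\Theta$ such that $\Theta^{E(V)}=V$ for all $V\in2^\N$.
\end{lemma}
\begin{proof}
Since $S$ is perfect, there is an $S$-recursive embedding $E_0$ into $S$. Let $D_i$ consist of the $\rho\in2^{<\N}$ such that
\begin{itemize}
\item $\Phi_i^{E_0(\rho)}$ disagrees with $S$ at some argument; or
\item for some $m\leq|\rho|$, the computation $\Phi_i^{E_0(\rho')}(m)$ diverges for all $\rho'\succeq\rho$.
\end{itemize}
By $\Sigma^0_1$ bounding, the $D_i$ are uniformly $\Pi^0_1$ in $S$. If they were all dense, $\PG$ would give a set $G$ meeting all of them. The path $E_0(G)$ would then not compute $S$, contrary to pointedness.

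So there are $i$ and $\rho_0$ such that no extension of $\rho_0$ is in $D_i$. Thus, above $\rho_0$, the functional $\Phi_i$ never disagrees with $S$, and convergence at any given argument can always be achieved by a further extension.

Define $H(\emptyset)=\rho_0$. For $j<2$, let $H(\nu j)$ be the first $\rho\succeq H(\nu)^\frown j$ found with $\Phi_i^{E_0(\rho)}(|\nu|){\downarrow}$. Then $E=E_0\circ H$ is an $S$-recursive embedding, and $\Phi_i^{E(V)}=S$ for all $V$. From $E(V)$ we can therefore uniformly compute $S$, then $E$, and then $V$.
\end{proof}

\begin{theorem}\label{thm:base}
Over $\RCA+\PG+\PR$, $\MPT$ is equivalent to $\ATR$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:HSY}, it suffices to derive $\ACA$ from $\MPT$ over this base. Suppose that $X'$ does not exist for some $X$. Write the $\Pi^0_2$ condition
\begin{equation}\label{eq:class}
\Phi_d^Y=X\ \wedge\ L(c,X,Y)
\end{equation}
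in the form $\forall m\,\exists t\,R(c,d,m,X\uh t,Y\uh t)$, with $R$ recursive.

Let $T$ be the $X$-recursive tree whose nonempty nodes are the sequences
\[(\langle c,d\rangle,\eta_0,\dots,\eta_{l-1})\]
with the following property, where $\eta_{-1}=\emptyset$. Each $\eta_m$ is a binary string, minimal under the prefix order among the proper extensions $\eta$ of $\eta_{m-1}$ that satisfy
\[\exists t\leq|\eta|\ R(c,d,m,X\uh t,\eta\uh t).\]
The paths of $T$ correspond to the triples $(c,d,Y)$ satisfying \eqref{eq:class}, by $Y=\bigcup_m\eta_m$. A path computes its set $Y$. Conversely, $Y$ computes the path by a functional depending only on $c$ and $d$, since $X=\Phi_d^Y$.

For any $Z$, the set $X\oplus Z$ does not compute $X'$, because $X'$ does not exist. So $\PR$ gives a set $Y\geqT X\oplus Z$ that satisfies \eqref{eq:class} for some $c$ and $d$. Hence $[T]$ is cofinal, and $\MPT$ gives a pointed subtree $S\subseteq T$.

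Take $E$ and $\Theta$ from Lemma \ref{lem:uniform}. All paths $E(V)$ start with the same pair $\langle c,d\rangle$. Let $Y_V$ be the set corresponding to $E(V)$. Then $L(c,X,Y_V)$ holds for every $V$, and a single functional computes $V$ from $Y_V$. So there is an index $e$ such that, for all $V$,
\[e\in Y_V'\iff V\neq\emptyset.\]
Thus $e\notin Y_\emptyset'$, while $e\in Y_{\{n\}}'$ for every $n$.

The paths $E(\emptyset)$ and $E(\{n\})$, for the empty set and the singleton, share the node $E(0^n)$. This node has length at least $n+1$, so $Y_{\{n\}}\uh n=Y_\emptyset\uh n$. For large $n$, this contradicts Lemma \ref{lem:continuous}.
\end{proof}

By Proposition \ref{prop:weak}, Theorem \ref{thm:base} strictly weakens the base theory of the equivalence in \cite{HSY}. Our arguments do not decide whether Ramsey's theorem for pairs could serve in place of $\PG+\PR$.

\begin{question}
Does $\WKL+\RT+\MPT$ imply $\ACA$?
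\end{question}

The results are summarized in Figure \ref{fig}. The two arrows below $\WKL+\FMPT$ are strict because $\ATR$ does not prove Turing determinacy for all formulas \cite{MS}, and $\ACA$ does not prove $\MPT$ \cite{HSY}.

\begin{figure}[ht]
\begin{tikzpicture}[every node/.style={fill=black!10}]
\node (ATR) at (-2.5,4.5) {$\ATR\equiv\RCA+\PG+\PR+\MPT$};
\node (FULL) at (3.5,4.5) {$\WKL+\FMPT$};
\node (ACA) at (-2.5,3) {$\ACA$};
\node (MPT) at (3.5,3) {$\WKL+\MPT$};
\node (BASE) at (-2.5,1.5) {$\RCA+\PG+\PR$};
\node (WKL) at (3.5,1.5) {$\WKL$};
\node (RCA) at (0.5,0) {$\RCA$};
\foreach \a/\b in {ATR/ACA,ATR/MPT,FULL/MPT,ACA/BASE,ACA/WKL,MPT/WKL,BASE/RCA,WKL/RCA}
  \draw[->,thick] (\a) -- (\b);
\end{tikzpicture}
\caption{None of these implications reverses. Every theory in the right column is $\Pi^1_1$-conservative over $\RCA$.}
\label{fig}
\end{figure}

\end{document}
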